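# Exponentially accurate resonances in dimension 2, and an obstruction in dimension 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an analytic semiclassical operator on $\mathbf R^2$ whose trapped set at energy $E_0$ consists of finitely many closed hyperbolic trajectories and saddle points. We show that the quantum Birkhoff normal forms are analytic symbols, and that they give all resonances in an $h$-independent disc around $E_0$ up to ${\cal O}(e^{-c/h})$. On $\mathbf R^3$ we construct a Schrödinger operator with one trapped hyperbolic trajectory, with Diophantine exponents, for which no such rule holds, even modulo ${\cal O}(h^\infty)$.

*Key words:* resonance, hyperbolic trajectory, normal form, analytic symbol.

## 0. Introduction.

Let $P$ be a semiclassical operator on $\mathbf R^2$ with analytic coefficients, whose trapped set at energy $E_0$ is a closed hyperbolic trajectory of action $S$. Gérard and Sjöstrand [GeSj] found the resonances at distance ${\cal O}(h)$ from the real axis. Building on [MeSj] and [KaKe], Sjöstrand [Sj3, Theorem 2.3] found all of them in a fixed neighborhood of $E_0$. Modulo ${\cal O}(h^\infty)$ they are
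$$g\Big(h(k+\beta\ell)-\frac S{2\pi},\,h(\ell+\tfrac12);h\Big),\qquad g\sim\sum g_j(\tau,\sigma)h^j,\quad k\in\mathbf Z,\ \ell\in\mathbf N.\tag{0.1}$$
Here $\beta=0$ or $1/2$ according to the sign of the multipliers, and the $g_j$ are $C^\infty$ for $\sigma\ge0$. That paper also treats saddle points, and it leaves aside the convergence of the normal form.

We prove that the $g_j$ can be taken holomorphic in a fixed neighborhood of $0\in\mathbf C^2$, with $|g_j|\le C^{j+1}j!$, and that (0.1) then holds with an error ${\cal O}(e^{-c/h})$. This is the accuracy with which such a series defines a function. The trapped set may be any finite union of hyperbolic trajectories and saddle points. See Theorems 2.2 and 3.1.

The exponentially accurate rules that we know of concern one degree of freedom: Hitrik–Zworski [HiZw], Duraffour [Du], Deleporte–Le Floch [DeLF] and Réguer [Re]. With two degrees of freedom, the convergence of the classical normal form goes back to Moser [Mo1, Mo2]. On the quantum side, Garay [Ga] proved Borel convergence in one degree of freedom. Graffi and Villegas-Blas [GrVi] proved convergence for a class of small bounded perturbations of a two-dimensional oscillator with complex frequencies.

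Our proof does not use Theorem 2.3 of [Sj3]. It rests on two observations. First, the commutator with the normal form can be inverted without loss in a Banach algebra of analytic symbols. Second, once the errors are exponentially small, losses $e^{\delta/h}$ are harmless. A single Grushin problem built on monomials, as in [HiZw], then covers the whole disc.

One would like to have (0.1) in every dimension, under a non-resonance condition at $E_0$. For depths $h^\delta$ this is suggested in [Sj3] and studied in [LoRo]. Theorem 4.2 shows that in a fixed neighborhood it is false in dimension 3, even with $C^\infty$ symbols.

Two limitations should be stated. At infinity we use complex scaling, which covers the standard example of [Sj3] but not the whole class of [HeSj]. Also, our counterexample uses that the ratio of the exponents varies with the energy. We do not settle the case of a constant Diophantine ratio.

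## 1. Normal forms.

Let $P$ be a differential operator on $\mathbf R^n$, with $n=2$ until section 4. Its Weyl symbol is a finite sum $\sum h^jp_j(y,\eta)$, and $p=p_0$ is real. Put $m=\langle y\rangle^{m_1}+\langle\eta\rangle^{m_2}$, with $m_1,m_2\ge0$. We assume that the $p_j$ are holomorphic for $|\mathrm{Im}\,y|<\langle\mathrm{Re}\,y\rangle/C$, $|\mathrm{Im}\,\eta|<\langle\mathrm{Re}\,\eta\rangle/C$, and that
$$|p_j|\le Cm(\mathrm{Re}\,y,\mathrm{Re}\,\eta)\quad\text{in that set},\tag{1.1}$$
$$C|p-E_0|+H_p(y\cdot\eta)\ge m/C\quad\text{outside a compact subset of }\mathbf R^{2n}.\tag{1.2}$$
This holds for $-h^2\Delta+V$ and $E_0>0$, if $V$ is real on $\mathbf R^n$, holomorphic in such a cone, and tends to $0$ there. Let $K$ be the union of the bounded $H_p$-trajectories in $p^{-1}(E_0)$. Until section 3 we assume:
$$K\text{ is a finite union of closed hyperbolic trajectories.}\tag{1.3}$$

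An *analytic symbol* is a formal series $\sum a^{(j)}h^j$, with coefficients holomorphic in a common open set and bounded there by $C^{j+1}j!$. A *realization* is the sum over $j\le1/(C'h)$, with $C'$ large. Two realizations differ by ${\cal O}(e^{-c/h})$.

Fix a trajectory $\gamma\subset K$ and put $S=\int_\gamma\eta\,dy$. Let $\beta=0$ if its multipliers are positive, and $\beta=1/2$ otherwise. By [Sj3, (1.15)] there are real-analytic symplectic coordinates near $\gamma=\{\tau=x=\xi=0\}$, with $t\in\mathbf R/2\pi\mathbf Z$, in which
$$p=f(\tau)+\mu(\tau)x\xi+{\cal O}((x,\xi)^3),\qquad f(0)=E_0,\quad f'>0,\quad\mu>0.\tag{1.4}$$
When $\beta=1/2$, the pair $(x,\xi)$ changes sign after one turn. We call these the *real coordinates*.

We pass to *complex coordinates*, denoted by the same letters, in two steps. First replace $t$ by $t-i\tau$. Then replace $x$ by $e^{i\beta t}x$, lifting this change to the cotangent bundle. The new $x,\xi$ are single-valued. With $I=(I_1,I_2)=(\tau,ix\xi)$ we get
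$$p=F_0(I)+{\cal O}((x,\xi)^3),\qquad F_0(I)=f(I_1+\beta I_2)-i\mu(I_1+\beta I_2)\,I_2,$$
near $\gamma_0=\{t\text{ real},\ \tau=x=\xi=0\}$. The two components of $\omega=F_0'(0)$ have a non-real ratio, so
$$|\omega\cdot\nu|\ge|\nu|/C,\qquad\nu\in\mathbf R^2.\tag{1.5}$$

Expand functions in the monomials $e^{ikt}\tau^lx^\alpha\xi^{\alpha'}$. Let $a_\nu$ be the part of $a$ with $(k,\alpha-\alpha')=\nu$. The part with $\nu=0$, denoted $\langle a\rangle$, is a function of $I$, and
$$H_{F(I)}a_\nu=i(\nu\cdot F'(I))\,a_\nu .$$
Let $|a|_s$ be the sum of the moduli of the coefficients, weighted by $e^{s|k|}s^{l+\alpha+\alpha'}$. This is an algebra norm, and $|\partial a|_{s-\delta}\le|a|_s/\delta$ for each coordinate derivative.

The next result is essentially Moser's. We prove it in the form needed here.

**Proposition 1.1.** *There is a holomorphic canonical transformation $\kappa_1=\mathrm{id}+{\cal O}((x,\xi)^2)$ near $\gamma_0$ such that $p\circ\kappa_1=F(I)$, where $F=F_0+{\cal O}(I_2^2)$ is holomorphic.*

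**Proof.** Suppose that $p=F(I)+R$, with $|F'(I)-\omega|_s$ small. By (1.5) and a Neumann series,
$$b=\sum_{\nu\ne0}\frac{R_\nu}{i\nu\cdot F'(I)}$$
satisfies $|b|_s\le C|R|_s$. Moreover $H_bF=\langle R\rangle-R$. Hence $p\circ\exp H_b=F+\langle R\rangle+R^+$, where
$$R^+=\sum_{j\ge1}H_b^j\Big(\frac R{j!}-\frac{R-\langle R\rangle}{(j+1)!}\Big).$$
We have $|H_b^ja|_{s-\delta}\le(Cj|b|_s/\delta^2)^j|a|_s$. So if $\epsilon=|R|_s/\delta^2$ is small,
$$|R^+|_{s-\delta}\le C\epsilon|R|_s,\qquad|\partial_I\langle R\rangle|_{s-\delta}\le C\epsilon,$$
and $\exp H_b$ moves points by ${\cal O}(\epsilon\delta)$.

Iterate with $s_j=r(1+2^{-j})/2$ and $\delta_j=s_j-s_{j+1}$. Initially $|R|_r={\cal O}(r^3)$, so $\epsilon_0={\cal O}(r)$, and then $\epsilon_{j+1}\le4C\epsilon_j^2$. For small $r$, the functions $F$ and the composed maps therefore converge. All the $b$ and $R$ are ${\cal O}((x,\xi)^3)$, which gives the remaining assertions. ∎

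Put $X=(t,x)$ and $\Xi=(\tau,\xi)$. We identify analytic symbols near $\gamma_0$ with formal pseudodifferential operators, composed by the rule $\sum\frac{h^{|\alpha|}}{\alpha!}\partial_\Xi^\alpha a\,D_X^\alpha b$. The symbols $I_1,I_2$ then correspond to $\widehat I_1=hD_t$ and $\widehat I_2=xh\partial_x$. Functions of $\widehat I$ are defined by their Taylor series.

We use the norms of [Sj1, §1], recalled in [HiZw, §3]. For $0\le s\le r/2$ let $O_s=\{|\mathrm{Im}\,t|,|\tau|,|x|,|\xi|<r-s\}$. Write
$$a(X,\Xi+hD_X;h)=\sum h^j{\cal A}_j.$$
Let $n_j(a)$ be the best constant in
$$\sup_{O_{s'}}|{\cal A}_ju|\le n_j(a)\,j^j(s'-s)^{-j}\sup_{O_s}|u|,\qquad s<s',\ u\text{ holomorphic}.$$
Then $\|a\|_\rho=\sum\rho^jn_j(a)$ is a complete submultiplicative norm. An analytic symbol defined near $\overline{O_0}$ has $n_j\le C^{j+1}$. Conversely, a series of finite norm is an analytic symbol in $O_{r/2}$.

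The rotations $(t,x,\xi)\mapsto(t+\vartheta_1,e^{i\vartheta_2}x,e^{-i\vartheta_2}\xi)$ are isometric automorphisms. Hence
$${\cal N}(a)=\sum_\nu\|a_\nu\|_\rho$$
is also a Banach algebra norm. If $a$ is analytic near $\overline{O_0}$, taking $\vartheta$ slightly complex gives $n_j(a_\nu)\le C^{j+1}e^{-|\nu|/C}$. Therefore $\limsup_{\rho\to0}{\cal N}(a)\le|a^{(0)}|_r$. In particular, *if the principal symbol of $a$ vanishes on $\gamma_0$, we can make ${\cal N}(a)$ arbitrarily small by choosing first $r$ and then $\rho$.*

**Proposition 1.2.** *Let $Q$ be an analytic symbol near $\gamma_0$ with principal symbol $F(I)$. There are an elliptic analytic symbol $A$ near $\gamma_0$, and an analytic symbol $\widetilde g(I;h)$ near $0\in\mathbf C^2$ with leading term $F$, such that*
$$A^{-1}QA=\widetilde g(\widehat I;h).$$

**Proof.** Conjugation by $e^{a(t)}$ adds $-i\omega_1a'(t)$ to the term of order $h$ on $\gamma_0$. We may thus assume that
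$$Q=F(\widehat I)+hc+hR,$$
where $c$ is a constant and the principal symbol of $R$ vanishes on $\gamma_0$. Choose $r,\rho$ so that ${\cal N}(R)$ and the ${\cal N}(\widehat I_j)$ are small.

Write $F(I)-F(I')=\sum_jF_{(j)}(I,I')(I_j-I_j')$, with $F_{(j)}$ holomorphic and $F_{(j)}(0,0)=\omega_j$. Let $\widehat I^{\,l}$ and $\widehat I^{\,r}$ denote left and right multiplication by $\widehat I$. These operators commute, have small norm, and preserve each $\nu$-component. Since $[\widehat I_j,B_\nu]=h\nu_jB_\nu$,
$$LB_\nu:=\frac1h[F(\widehat I),B_\nu]=\sum_j\nu_jF_{(j)}(\widehat I^{\,l},\widehat I^{\,r})B_\nu .$$
On the $\nu$-component, $L$ thus differs from the scalar $\omega\cdot\nu$ by an operator whose norm is a small multiple of $|\nu|$. By (1.5), $L$ has an inverse on $\{\langle B\rangle=0\}$, bounded for ${\cal N}$ by a fixed constant.

We look for $B,Z$ with $\langle B\rangle=0$, $Z=\langle Z\rangle$ and
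$$Q(1+B)=(1+B)\big(F(\widehat I)+hc+hZ\big).$$
Since $\langle BZ\rangle=0$, this equation is equivalent to
$$Z=\langle R(1+B)\rangle,\qquad B=L^{-1}\big((1+B)Z-R(1+B)\big).$$
After substitution of $Z$, the last expression is a contraction of the ball ${\cal N}(B)\le1/2$, because ${\cal N}(R)$ is small. This gives $B$ and $Z$, and $1+B$ is invertible.

The symbol of $Z$ is $\sum c_{j,l}h^jI^l$, with $|c_{j,l}|\le C^{1+j+|l|}j!$. It remains to write $Z$ as a function of $\widehat I$. The operator with symbol $I_2^l$ is
$$x^l(h\partial_x)^l=\widehat I_2(\widehat I_2-h)\cdots(\widehat I_2-(l-1)h).$$
In the corresponding polynomial in $(I_2,h)$, the coefficient of $h^q$ is bounded by
$$\binom lql^q|I_2|^{l-q}\le(2e)^l\,q!\,|I_2|^{l-q}.$$
Summing over $l\ge q$ for small $I$, and using $j!\,q!\le(j+q)!$, we get an analytic symbol. ∎

## 2. Resonances.

For small $\theta>0$, let $P_\theta$ be the operator with symbol $P(e^{i\theta}y,e^{-i\theta}\eta;h)$, defined on the Sobolev space associated to $m$. Its principal symbol is $p-i\theta H_p(y\cdot\eta)+{\cal O}(\theta^2m)$. By (1.2), $P_\theta-z$ is elliptic at infinity for $|z-E_0|<\theta/C$, hence Fredholm. The index is $0$, since for $n\ge2$ the symbol has a logarithm outside a ball. The resonances are the eigenvalues of $P_\theta$, counted with algebraic multiplicity. As usual, they do not depend on $\theta$.

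In the real coordinates near $\gamma$, put $G_\gamma=(x^2-\xi^2)/2$. We need a real $G\in C^\infty(\mathbf R^{2n})$, equal to $y\cdot\eta$ outside a compact set and to $G_\gamma$ near each $\gamma$, such that
$$H_pG>0\quad\text{on }p^{-1}(E_0)\setminus K.\tag{2.1}$$
We follow the appendix of [GeSj]. Take any $\widetilde G$ with the first two properties. By (1.2) and (1.4), the set where (2.1) fails for $\widetilde G$ is compact and disjoint from $K$. The field $Y=m^{-1}H_p$ is bounded, and $Y(y\cdot\eta)\ge1/C$ near infinity on nearby energy surfaces. So every point of that compact set has a neighborhood which escapes uniformly in one time direction, with $|y\cdot\eta|\to\infty$.

If $\chi\ge0$ is supported in such a neighborhood, integration along the flow gives a bounded smooth solution of $YG_1=\chi$. It is supported in the flow-out, so it vanishes near $K$. Adding a suitable finite sum of such functions to $\widetilde G$ gives (2.1). To make this sum compactly supported, multiply it by $\chi_0(y\cdot\eta/M)$, where $\chi_0\in C_0^\infty$ equals $1$ near $0$. The resulting error is ${\cal O}(1/M)\,Y(y\cdot\eta)$ and is supported far out, so (2.1) persists for large $M$.

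We now apply the Bargmann transform associated to $\kappa_T(y,\eta)=(y-i\eta,\eta)$, and identify $w\in\mathbf C^n$ with the real point $(\mathrm{Re}\,w,-\mathrm{Im}\,w)$. For a real function $\Phi$, put $\Lambda_\Phi=\{(w,\frac2i\partial_w\Phi)\}$. With $\Phi_0=(\mathrm{Im}\,w)^2/2$, a direct computation gives
$$\kappa_T^{-1}\Lambda_{\Phi_0+\theta G}=\{\rho+\theta(\nabla G+iH_G)(\rho);\ \rho\in\mathbf R^{2n}\}.$$
The images under $\kappa_T$ of $\exp(i\theta H_{y\cdot\eta})\mathbf R^{2n}$, and of $\exp(i\theta H_{G_\gamma})\mathbf R^{2n}$ near $\gamma$, are therefore given by weights
$$\Phi^\infty=\Phi_0+\theta\,y\cdot\eta+{\cal O}(\theta^2),\qquad\Phi^\gamma=\Phi_0+\theta G_\gamma+{\cal O}(\theta^2).$$
The first is quadratic and the second real-analytic. A partition of unity gives a uniformly strictly plurisubharmonic $\Phi$, equal to $\Phi^\infty$ outside a fixed compact set and to $\Phi^\gamma$ in a fixed neighborhood of each $\gamma$. On compact sets, $\Phi=\Phi_0+\theta G+{\cal O}(\theta^2)$ in $C^\infty$.

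Let $p_\Phi(w)$ be the restriction of $p\circ\kappa_T^{-1}$ to $\Lambda_\Phi$, and transport $m$ likewise. On compact sets,
$$\mathrm{Re}\,p_\Phi=p+{\cal O}(\theta),\qquad\mathrm{Im}\,p_\Phi=-\theta H_pG+{\cal O}(\theta^2).$$
Near $\gamma$, in the real coordinates, $\kappa_T^{-1}\Lambda_\Phi$ is given by
$$x=a\cos\theta-ib\sin\theta,\qquad\xi=b\cos\theta-ia\sin\theta,\qquad t,\tau,a,b\text{ real}.\tag{2.2}$$
By (1.4), in a neighborhood independent of $\theta$ we have $-\mathrm{Im}\,p_\Phi\asymp\theta(a^2+b^2)$ and $\mathrm{Re}\,p_\Phi=f(\tau)+{\cal O}(a^2+b^2)$.

Fix $\theta$ small, and let $d(w)$ be the distance to $K$. We have shown that
$$|p_\Phi-E_0|\ge m/C_s\quad\text{where }d\ge s,\text{ for every }s>0,\tag{2.3}$$
$$\mathrm{Im}\,p_\Phi\le0\quad\text{and}\quad d^2\le C(|\mathrm{Im}\,p_\Phi|+|p_\Phi-E_0|^2)\quad\text{near }K.\tag{2.4}$$

Let $L^2_\Phi=L^2(e^{-2\Phi/h}L(dw))$, with norm $\|\cdot\|$, and let $H_\Phi$ be its subspace of entire functions. The Bargmann transform turns $P_\theta$ into the Weyl quantization of $P\circ\kappa_T^{-1}$ on $H_{\Phi^\infty}$. This space equals $H_\Phi$ as a set. We denote the operator by $P$ again; its domain is $\{u\in H_\Phi;\ mu\in L^2_\Phi\}$.

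The symbol is holomorphic in a tube of fixed width around $\Lambda_{\Phi^\infty}$, and $\nabla(\Phi-\Phi^\infty)$ is small. So the quantization-multiplication formulas apply ([Sj2, §1], [HiSj, §1.4]). For $\chi\in C_0^\infty$ they read
$$\|(P-p_\Phi)u\|\le Ch^{1/2}\|mu\|,\qquad(\chi Pu|u)=(\chi p_\Phi u|u)+{\cal O}(h)\|mu\|^2.\tag{2.5}$$
By (2.3), for every $s>0$ there is $\epsilon(s)>0$ such that, for small $h$,
$$\|mu\|\le C_s\|(P-z)u\|+C\|1_{\{d\le s\}}u\|,\qquad|z-E_0|\le\epsilon(s).\tag{2.6}$$

Next we reduce $P$ to normal form near $\gamma$. Let $\kappa$ be the composition of $\kappa_1$, the coordinate changes of section 1, and $\kappa_T$. Since $\kappa_1$ is tangent to the identity along $\gamma_0$, (2.2) shows that $\kappa^{-1}\Lambda_\Phi=\Lambda_\Psi$, where
$$\Psi=\tfrac12(\mathrm{Im}\,t)^2+\tfrac12\cot\theta\,(\mathrm{Im}\,e^{-i\beta t}x)^2+\tfrac12\tan\theta\,(\mathrm{Re}\,e^{-i\beta t}x)^2+{\cal O}\big((|\mathrm{Im}\,t|+|x|)^3\big).$$
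Thus $\Psi$ is real-analytic, strictly plurisubharmonic, and comparable to $(\mathrm{Im}\,t)^2+|x|^2$. Let $w=\kappa^\flat(X)$ be the map of the bases induced by $\kappa:\Lambda_\Psi\to\Lambda_\Phi$.

We use the local analytic calculus of [Sj1, §§2–4], see also [HiSj, §§2.2–2.5] and [RSV, §2], with kernels written as in [MeSj, §2]. The facts we need are as follows. The map $\kappa$ has a holomorphic generating function $\psi(X,\overline w)$, unique up to an imaginary constant, with
$$2\,\mathrm{Re}\,\psi(X,\overline w)-\Psi(X)-\Phi(w)\asymp-|w-\kappa^\flat(X)|^2 .$$
For an elliptic analytic symbol $a$, put
$$Uu(X)=h^{-n}\int e^{2\psi(X,\overline w)/h}a(X,\overline w;h)\,u(w)\,e^{-2\Phi(w)/h}L(dw),$$
with a cutoff to $w$ near $\kappa^\flat(X)$. On holomorphic functions, and modulo exponentially small errors:

- $U$ has an inverse $U'$ of the same form, associated to $\kappa^{-1}$;
- this form is preserved by composition with analytic pseudodifferential operators;
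- $UPU'$ is an analytic pseudodifferential operator $Q$, with principal symbol $p\circ\kappa_T^{-1}\circ\kappa$.

Here $Q$ acts by
$$Qv(X)=(2\pi h)^{-n}\iint e^{i(X-X')\cdot\Xi/h}\,Q(X,\Xi;h)\,v(X')\,dX'd\Xi,\tag{2.7}$$
on the contour $\Xi=\frac2i\partial\Psi(X)+iC\,\overline{(X-X')}$, with $X'$ in a small polydisc around $X$.

Take $a=1$. The amplitude of $U'$ and the symbol of $Q$ are uniquely determined, so they patch together along $\gamma_0$. The period of $\frac2i\psi$ is the difference of the actions of $\gamma_0$ and $\gamma$, which is $-S$. Hence $v=Uu$ satisfies
$$v(t+2\pi,x)=e^{-iS/h}v(t,x).\tag{2.8}$$
Apply Proposition 1.2 to $Q$, and replace $U,U'$ by $A^{-1}U$, $U'A$. Then $Q$ becomes $\widetilde g(\widehat I;h)$.

Let $g^\sharp$ be the Taylor polynomial of $\widetilde g$ in $(I,h)$ of degree $[1/(C_1h)]$, with $C_1$ large. The differential operator $g^\sharp(\widehat I;h)$ agrees with (2.7) up to an exponentially small error near $\gamma_0$. Indeed, the passage between functions of $\widehat I$ and symbols preserves homogeneity in $(I,h)$. So the symbol of $g^\sharp(\widehat I;h)$ is exponentially close to a realization of $Q$. Now expand this symbol in powers of $\Xi-\frac2i\partial\Psi(X)$, and take the Taylor expansion in $X'$ in (2.7). The power $\alpha$ produces the corresponding differential operator, times an incomplete gamma factor $1+{\cal O}(2^{|\alpha|}e^{-c/h})$. By the Cauchy inequalities, the errors have an exponentially small sum when $C_1$ is large.

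Put $\Omega_r=\{|\mathrm{Im}\,t|<r,\ |x|<r\}$. Let $H_\Psi(\Omega_r)$ be the weighted space of holomorphic functions satisfying (2.8). The cutoffs in $U$ and $U'$ create exponentially small $\overline\partial$-errors. We remove the one in $U$ by Hörmander's estimate [Hö] on the pseudoconvex set $\Omega_{r_0}$.

Write $\equiv$ for equality in a fixed neighborhood of $\gamma$ or $\gamma_0$, up to ${\cal O}(e^{-c_0/h})$ in the relevant operator norm. We have obtained:

**Proposition 2.1.** *There are $r_0,c_0>0$, a neighborhood ${\cal W}$ of $\gamma$, a function $\chi\in C_0^\infty({\cal W})$ equal to $1$ near $\gamma$, and uniformly bounded operators*
$$U:L^2_\Phi\to H_\Psi(\Omega_{r_0}),\qquad U':H_\Psi(\Omega_{r_0})\to L^2_\Phi({\cal W}),$$
*with the following properties.*

1. *Up to operators of norm ${\cal O}(e^{-c_0/h})$, their kernels, conjugated by the weights, are ${\cal O}(h^{-n})e^{-|w-\kappa^\flat(X)|^2/Ch}$. Also $\overline\partial U'={\cal O}(e^{-c_0/h})$.*
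2. *$U'U\equiv1$ on $H_\Phi$, and $U\chi U'\equiv1$.*
3. *$UP\equiv g^\sharp(\widehat I;h)U$.*

From now on we take the direct sum of these objects over all $\gamma\subset K$. By 1, 2 and Schur's test, uniformly for small $r$,
$$\|1_{\{d\le r/C\}}u\|\le C\|1_{\Omega_r}Uu\|+C(e^{-r^2/Ch}+e^{-c_0/h})\|u\|,\qquad u\in H_\Phi.\tag{2.9}$$

Expand $v=Uu$ as $\sum v_\nu e_\nu$, where $\nu=(k,\ell)\in\mathbf Z\times\mathbf N$ and
$$e_\nu=e^{i(k-S/2\pi h)t}x^\ell,\qquad\widehat Ie_\nu=I^\nu e_\nu,\qquad I^\nu=(hk-S/2\pi,\ h\ell).$$
Put $|I^\nu|=|I_1^\nu|+|I_2^\nu|$ and $E_\nu(r)=\sup_{\Omega_r}|e_\nu|=e^{r|I_1^\nu|/h}r^\ell$. The Cauchy inequalities on $\Omega_{2r}$ give, for small $r$,
$$|v_\nu|E_\nu(r)\le e^{-r|I^\nu|/h}\sup_{\Omega_{2r}}|v|\le Ch^{-n/2}e^{(C_2r^2-r|I^\nu|)/h}\|v\|.\tag{2.10}$$

Let ${\cal M}$ be the set of indices with $|I^\nu|\le(C_2+2)r$, over all $\gamma$. It has ${\cal O}(h^{-2})$ elements. Give $\mathbf C^{\cal M}$ the $\ell^1$ norm, and define
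$$R_+u=(v_\nu)_{\nu\in\cal M},\qquad R_-u_-=\sum_{\nu\in\cal M}u_-(\nu)\,\Pi(\chi U'e_\nu),\qquad{\cal D}=\mathrm{diag}\,\big(g^\sharp(I^\nu;h)\big),$$
where $\Pi$ is the orthogonal projection onto $H_\Phi$.

We claim that there is $\delta={\cal O}(r\log(1/r))$ such that, for fixed small $r$, small $h$ and $|z-E_0|\le\epsilon(r/C)$:
$$\|R_\pm\|\le e^{\delta/h},\qquad R_+R_-=1+{\cal O}(e^{(\delta-c_0)/h}),\qquad R_+P={\cal D}R_++{\cal O}(e^{(\delta-c_0)/h}),\tag{2.11}$$
$$\|mu\|\le e^{\delta/h}\big(\|(P-z)u\|+|R_+u|\big).\tag{2.12}$$
Here $c_0$ may have been decreased, but it does not depend on $r$.

For $\nu\in\cal M$, both $1/E_\nu(r)$ and $E_\nu(r_0)$ are at most $e^{Cr\log(1/r)/h}$. With (2.10) this gives the bounds on $R_\pm$. Taking coefficients in part 3 of Proposition 2.1 gives the formula for $R_+P$.

Since $\Psi\asymp(\mathrm{Im}\,t)^2+|x|^2$, part 1 shows that $U'e_\nu={\cal O}(e^{(\delta-c_0)/h})$ in weighted norm on the support of $\nabla\chi$. The same bound then holds for $\overline\partial(\chi U'e_\nu)$. By Hörmander's estimate it also holds for $(1-\Pi)\chi U'e_\nu$. Part 2 now gives the formula for $R_+R_-$, after increasing $\delta$ by a constant factor. The blocks coupling different trajectories are exponentially small, by part 1.

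Finally, $\Psi\ge0$ and (2.10) give
$$\|1_{\Omega_r}v\|\le C\sum_\nu|v_\nu|E_\nu(r)\le e^{Cr/h}|R_+u|+{\cal O}(e^{-r^2/h})\|u\|.$$
Inserting this in (2.9) and (2.6), we get (2.12).

Fix $r$ so small that $3\delta<c_0/2$, and consider the Grushin problem
$$(P-z)u+R_-u_-=\phi,\qquad R_+u=\phi_+.$$
By (2.11) and (2.12), $\|mu\|\le e^{2\delta/h}(\|\phi\|+|\phi_+|+|u_-|)$. Applying $R_+$ to the first equation, we find
$$u_-=R_+\phi+(z-{\cal D})\phi_++{\cal O}(e^{-c_0/2h})\big(\|\phi\|+|\phi_+|+|u_-|\big).$$
The problem is therefore injective. It has index $0$, so it is bijective. Its effective Hamiltonian, the map $\phi_+\mapsto u_-$ for $\phi=0$, is holomorphic in $z$ and satisfies
$$E_{-+}(z)=z-{\cal D}+{\cal O}(e^{-c_0/2h}).$$
The resonances are the zeros of $\det E_{-+}$, with the same multiplicities.

Take the union of the discs of radius $e^{-c_0/3h}$ centered at the entries of $\cal D$. Outside this union, the segment from $z-\cal D$ to $E_{-+}(z)$ consists of invertible matrices. So every component that stays inside the disc $|z-E_0|<\epsilon(r/C)$ contains as many resonances as entries of $\cal D$. The components have diameter ${\cal O}(h^{-2}e^{-c_0/3h})$.

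By (1.5), the values of $\widetilde g$ coming from one trajectory are separated by $h/C$. For the same reason, those close enough to $E_0$ have their indices in $\cal M$. Setting
$$g(\tau,\sigma;h)=\widetilde g\big(\tau-\beta(\sigma-h/2),\ \sigma-h/2;\ h\big),$$
we have proved the main result.

**Theorem 2.2.** *Let $n=2$ and assume (1.1)–(1.3). To each trajectory $\gamma\subset K$ corresponds an analytic symbol $g^\gamma=\sum g_j^\gamma(\tau,\sigma)h^j$ near $0\in\mathbf C^2$, with*
$$g_0^\gamma=f(\tau)-i\mu(\tau)\sigma+{\cal O}(\sigma^2),$$
*such that the following holds. Choose realizations, and put*
$$\lambda_{\gamma,k,\ell}=g^\gamma\Big(h(k+\beta_\gamma\ell)-\frac{S_\gamma}{2\pi},\ h(\ell+\tfrac12);\ h\Big),$$
*for those $k\in\mathbf Z$, $\ell\in\mathbf N$ for which the arguments lie in a small fixed neighborhood of $0$.*

*There are $\epsilon_0,c>0$ such that, for small $h$, the resonances $z$ with $|z-E_0|<\epsilon_0$, counted with multiplicity, can be labelled by distinct triples $(\gamma,k,\ell)$ in such a way that*
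$$|z-\lambda_{\gamma,k,\ell}|\le e^{-c/h}.$$
*Every triple with $|\lambda_{\gamma,k,\ell}-E_0|<\epsilon_0-e^{-c/h}$ occurs. If $K$ is a single trajectory, these resonances are simple.*

## 3. Saddle point resonances.

We now also allow $K$ to contain finitely many *saddle points*. These are critical points of $p$ at which the linearization of $H_p$ has one pair of non-zero real eigenvalues and one pair of non-zero imaginary ones. For $-h^2\Delta+V$ they correspond to the non-degenerate saddle points of $V$. In real affine symplectic coordinates,
$$p=E_0+\frac{\omega_1}2(x_1^2+\xi_1^2)+\mu x_2\xi_2+{\cal O}((x,\xi)^3),\qquad\omega_1\in\mathbf R\setminus\{0\},\quad\mu>0.$$

To get the complex coordinates, replace $(x_1,\xi_1)$ by $2^{-1/2}(x_1-i\xi_1,\ \xi_1-ix_1)$. With $I_j=ix_j\xi_j$ we obtain
$$p=E_0+\omega\cdot I+{\cal O}((x,\xi)^3),\qquad\omega=(\omega_1,-i\mu),$$
so (1.5) holds. The proofs of Propositions 1.1 and 1.2 apply with the following dictionary: $\gamma_0=\{0\}$, $\widehat I_j=x_jh\partial_{x_j}$, and the monomial $x^\alpha\xi^{\alpha'}$ has index $\nu=\alpha-\alpha'$ and weight $s^{|\alpha|+|\alpha'|}$. They give $F=E_0+\omega\cdot I+{\cal O}(I^2)$. The preliminary conjugation by $e^{a(t)}$ is not needed.

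In the real coordinates, take $G_\gamma=(x_2^2-\xi_2^2)/2$. Then
$$H_pG_\gamma=\mu(x_2^2+\xi_2^2)+{\cal O}((x,\xi)^3).$$
On $p^{-1}(E_0)$ near $0$ we have $|(x_1,\xi_1)|\le C|(x_2,\xi_2)|$. So $H_pG_\gamma>0$ there, except at $0$, and the construction of $G$ goes through.

The manifold (2.2) is now obtained by rotating $(x_2,\xi_2)$ and keeping $(x_1,\xi_1)$ real. On it,
$$|\mathrm{Re}\,p-E_0|+\theta^{-1}|\mathrm{Im}\,p|\ge d^2/C$$
in a neighborhood of $0$ independent of $\theta$. This gives (2.3). The estimate (2.4) was not used in the proof of Theorem 2.2. The model weight is
$$\Psi=\tfrac12|x_1|^2+\tfrac12\cot\theta\,(\mathrm{Im}\,x_2)^2+\tfrac12\tan\theta\,(\mathrm{Re}\,x_2)^2+{\cal O}(|x|^3).$$
There is no Floquet condition, $\Omega_r$ is a bidisc, $e_\nu=x^\nu$, and $I^\nu=h\nu$ for $\nu\in\mathbf N^2$. With these changes, (2.9)–(2.12) and the Grushin argument hold as written. This sharpens [Sj3, Theorem 3.3] as follows.

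**Theorem 3.1.** *Let $n=2$, assume (1.1) and (1.2), and let $K$ be a finite union of closed hyperbolic trajectories and saddle points. Then Theorem 2.2 holds, with each saddle point contributing the numbers*
$$g\big(h(k+\tfrac12),\,h(\ell+\tfrac12);\,h\big),\qquad k,\ell\in\mathbf N.$$
*Here $g$ is an analytic symbol near $0\in\mathbf C^2$, with $g_0=E_0+\omega_1\tau-i\mu\sigma+{\cal O}((\tau,\sigma)^2)$.*

## 4. An obstruction in dimension 3.

In dimension 3 there are three frequencies, and (1.5) fails. We show that the small divisors can make the Birkhoff coefficients unbounded, whereas a quantization rule would force them to be bounded. The classical half of the argument is the usual way of producing divergent normal forms; compare [Go].

Write $y=(y_0,y')=(y_0,y_1,y_2)$, and let $P=-h^2\Delta+V$, where
$$V=V_0+\sum_jc_jW_j,\qquad V_0=e^{-y_0^2-y_1^2}\big(e^{-2y_2^2}+2y_0^2e^{-y_2^2}\big).$$
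Each $W_j$ has the form $y_1^{a_1}y_2^{a_2}e^{-3y^2}$, with $a_1+a_2\ge3$. The exponents will be chosen below.

We have $y'\cdot\partial_{y'}V_0\le-2|y'|^2e^{-2y^2}$. If the real numbers $c_j$ are small enough, then $y'\cdot\partial_{y'}V<0$ for $y'\ne0$, and $V$ is holomorphic and tends to $0$ in a cone. Thus $H_p(y'\cdot\eta')>0$ unless $y'=\eta'=0$. It follows that every bounded trajectory lies in $\{y'=\eta'=0\}$. Near $y'=0$,
$$V=V_1(y_0)(1-y_1^2)-V_2(y_0)y_2^2+{\cal O}(|y'|^3),\qquad V_j=(j+2y_0^2)e^{-y_0^2}.$$
For $1<E<2e^{-1/2}$, the trapped set is therefore a single closed trajectory, in the well of $V_1$.

The linearized transversal equations are $\ddot y_j=4V_j(y_0)y_j$. Since $V_j>0$, the Riccati equation $\dot w+w^2=4V_j$ has one positive and one negative periodic solution. So the trajectory is hyperbolic with positive multipliers, and the Floquet solutions never vanish. The exponent $\mu_j$ is the time average of the positive solution.

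At the two ends of the energy interval, the trajectory spends almost all its time near $y_0=0$ and near $y_0^2=1/2$, respectively. Hence $\mu_j$ tends to $2V_j^{1/2}$ evaluated at these points, and $\mu_2/\mu_1$ tends to $\sqrt2$ and to $\sqrt{3/2}$. This ratio is thus a non-constant analytic function of $E$. Fix an $E_0$ at which it is Diophantine and has non-zero derivative, and let $S$ be the action at $E_0$.

Straighten the stable and unstable lines, as in [Sj3, §1]. This gives real-analytic symplectic coordinates, independent of the $c_j$, in which
$$p=f(\tau)+\sum_{j=1}^2\mu_j(\tau)x_j\xi_j+{\cal O}((x,\xi)^3),\qquad y_j=A_j(t,\tau)x_j+B_j(t,\tau)\xi_j+{\cal O}((x,\xi)^3).$$
Here $f(0)=E_0$, and $A_j,B_j$ are real and nowhere zero.

Call $\tau$ *non-resonant* if $\mu_2(\tau)/\mu_1(\tau)$ is irrational. For such $\tau$, the operator
$${\cal H}=f'\partial_t+\sum_j\mu_j(x_j\partial_{x_j}-\xi_j\partial_{\xi_j})$$
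is invertible on the polynomials in $(x,\xi)$ of any given degree whose average $\langle\cdot\rangle$ vanishes. Normalizing degree by degree, we get the Birkhoff series
$$F(\tau,\iota)=\sum_\alpha F_\alpha(\tau)\iota^\alpha,\qquad\iota_j=x_j\xi_j.$$

We now choose the perturbation. Let $\tau_*$ be small and such that $\Delta:=a_1\mu_1-a_2\mu_2$ vanishes at $\tau_*$, for coprime positive integers $a_1,a_2$. Put $N=a_1+a_2$, and add $c\,y_1^{a_1}y_2^{a_2}e^{-3y^2}$ to the potential. The lowest order part of this term is $cW$, where
$$W=e^{-3y_0(t,\tau)^2}(A_1x_1+B_1\xi_1)^{a_1}(A_2x_2+B_2\xi_2)^{a_2}.$$

Give a term of degree $j$ in $(x,\xi)$ the grade $j-2$. Grades add under the Poisson bracket in $(x,\xi)$, while the bracket in $(t,\tau)$ adds a further $2$. It follows that the part of $F$ with $|\alpha|=N-1$ is a polynomial in $c$ of degree at most $2$. Its $c^2$ coefficient is
$$\tfrac12\langle\{b,W\}_{x,\xi}\rangle,\qquad\text{where }{\cal H}b=W-\langle W\rangle,\quad\langle b\rangle=0.$$

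The only terms of $W$ whose divisors vanish at $\tau_*$ are $w_+x_1^{a_1}\xi_2^{a_2}$ and $w_-\xi_1^{a_1}x_2^{a_2}$. Here $w_+$ and $w_-$ are the $t$-averages of $e^{-3y_0^2}A_1^{a_1}B_2^{a_2}$ and $e^{-3y_0^2}B_1^{a_1}A_2^{a_2}$, so they do not vanish. As $\tau\to\tau_*$, the $c^2$ coefficient is therefore
$$\frac{w_+w_-}\Delta\big(a_2^2\,\iota_1^{a_1}\iota_2^{a_2-1}-a_1^2\,\iota_1^{a_1-1}\iota_2^{a_2}\big)+{\cal O}(1),$$
which is unbounded. A family of quadratic polynomials that is bounded at three points has bounded coefficients. So for all but at most two values of $c$, some $F_\alpha$ with $|\alpha|=N-1$ is unbounded near $\tau_*$.

Take a sequence of such points $\tau_*$ tending to $0$, with degrees $N_{j+1}>2N_j$, and choose the small numbers $c_j$ successively. Later terms do not change the coefficients already treated. We arrive at a potential with the following property:
$$\text{in every neighborhood of }0,\text{ some }F_\alpha\text{ is unbounded on the non-resonant }\tau.\tag{4.1}$$

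The next lemma relates $F$ to the resonances.

**Lemma 4.1.** *Let $\tau_1$ be small and non-resonant, $E_1=f(\tau_1)$, $S_1=S+2\pi\tau_1$, and $N\ge5$. There is a polynomial $g^N(I;h)$, $I=(I_1,I')\in\mathbf C^3$, such that $g^N(I;0)$ agrees with $F(\tau_1+I_1,-iI')$ to order $N$ at $I=0$, and such that every resonance $z=E_1+{\cal O}(h)$ satisfies*
$$z=g^N(I^\nu;h)+{\cal O}(h^{N-4})$$
*for some $I^\nu=(hk-S_1/2\pi,\ h\alpha)={\cal O}(h)$, with $k\in\mathbf Z$ and $\alpha\in\mathbf N^2$.*

**Proof.** We repeat section 2 at the energy $E_1$, with $x\in\mathbf C^2$ and with the origin of $\tau$ moved to $\tau_1$. For $\kappa_1$ and $A$ we use finitely many steps of the Birkhoff procedure, as in [Sj3, §1]. Then (2.3)–(2.5), (2.9) and (2.10) remain valid. Part 3 of Proposition 2.1 is replaced by
$$UP\equiv(g^N(\widehat I;h)+R)U,$$
where $R$ is an analytic pseudodifferential operator with symbol ${\cal O}((|\tau|+|x|+|\xi|+h^{1/2})^{2N+2})$.

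Let $(P-z)u=0$ and $\|u\|=1$. By (2.3) and (2.5), $\|mu\|={\cal O}(1)$ and
$$\|(p_\Phi-E_1)u\|^2={\cal O}(h),\qquad(\chi\,|\mathrm{Im}\,p_\Phi|\,u|u)={\cal O}(h),$$
for a cutoff $\chi\ge0$ supported near $K$. With (2.4), this gives $\|\min(d,1)u\|^2={\cal O}(h)$.

Take $r=C'h^{1/2}$, with $C'$ large. Then (2.9) shows that $v=Uu$ satisfies $\|1_{\Omega_r}v\|\ge1/C$. Hence $\sum|v_\nu|E_\nu(r)\ge1/C$. By (2.10), the indices with $|I^\nu|>h^{1/4}$ contribute ${\cal O}(h^\infty)$ to this sum. There are ${\cal O}(h^{-3})$ other indices, so one of them has $|v_\nu|E_\nu(r)\ge h^3/C$.

On the other hand, (2.7) and the Cauchy–Schwarz inequality give $Rv={\cal O}(h^{N-1/2})$ on $\Omega_{2r}$. The same bound holds for $(g^N(\widehat I;h)-z)v$. Taking the $\nu$-th coefficient, we get $g^N(I^\nu;h)-z={\cal O}(h^{N-7/2})$.

Finally, $|g^N(I^\nu;h)-E_1|\ge|I^\nu|/C-Ch$, because $f'$ and the $\mu_j$ are positive. Hence $I^\nu={\cal O}(h)$. ∎

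**Theorem 4.2.** *There are a real-analytic potential $V$ on $\mathbf R^3$ and an energy $E_0>0$, satisfying (1.1) and (1.2), with the following properties.*

1. *The trapped set at $E_0$ is a single closed hyperbolic trajectory, with positive multipliers and with $\mu_2/\mu_1$ Diophantine.*
2. *For no $\epsilon>0$ is there a symbol $g\sim\sum g_j(\tau,\sigma)h^j$, smooth on $]-\epsilon,\epsilon[\,\times[0,\epsilon[^2$, with $g_0=f(\tau)-i\mu(\tau)\cdot\sigma+{\cal O}(\sigma^2)$, such that for each fixed $\alpha\in\mathbf N^2$ all the numbers*
$$g\big(hk-S/2\pi,\ h(\alpha+(\tfrac12,\tfrac12));\ h\big),\qquad k\in\mathbf Z,\quad|hk-S/2\pi|<\epsilon,$$
*lie within ${\cal O}(h^\infty)$ of resonances of $-h^2\Delta+V$.*

**Proof.** Take the potential satisfying (4.1), and suppose that such a $g$ exists. Let $\tau_1$ be small and non-resonant. Since $S_1>0$, we can let $h\to0$ along the sequence $h=S_1/(2\pi k)$. Then $hk-S/2\pi=\tau_1$, and the points $I^\nu$ of Lemma 4.1 belong to $h\mathbf Z^3$.

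For each $\alpha$, the lemma gives $\nu(\alpha)\in\mathbf Z^3$ such that, along a subsequence,
$$g\big(\tau_1,\ h(\alpha+(\tfrac12,\tfrac12));\ h\big)=g^N(h\nu(\alpha);h)+{\cal O}(h^{N-4}).$$
Take $N$ large. The two sides then have the same Taylor coefficients in $h$ up to order $N-5$.

The form $\omega=(f',-i\mu_1,-i\mu_2)$, evaluated at $\tau_1$, is injective on $\mathbf Z^3$. The terms of order $h$ therefore show that $\nu(\alpha)=\nu(0)+(0,\alpha)$. For $j\le N-5$, the coefficients of $h^j$ on the two sides are now polynomials in $\alpha$, of degree at most $j$, which agree on $\mathbf N^2$. Comparing their parts of degree $j$, and letting $N\to\infty$, we find that the Taylor series of $g_0(\tau_1,\cdot)$ at $0$ is $F(\tau_1,-i\sigma)$.

Since $g_0$ is smooth, all the $F_\alpha$ are bounded on the non-resonant $\tau_1$ in one fixed neighborhood of $0$. This contradicts (4.1). ∎
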